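\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate,framed,times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\bNP}{{\mathbf{NP}}}
\newcommand{\ce}{\chi_{edge}}
\newcommand{\Pf}{\mathrm{Pf}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\ord}{ord}
\newcommand{\ev}[1]{\langle #1\rangle}
\newcommand{\EC}{\textnormal{\#\textsc{Edge Colorings}}}
\newcommand{\MC}{\textnormal{$\oplus$\textsc{Matching Covers}}}
\newcommand{\PS}{\textnormal{$\oplus$\textsc{3SAT}}}

\title{On the Exponential Complexity of\\ the Edge Chromatic Polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

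\begin{document}
\maketitle

\begin{abstract}
\noindent
A.~Bj\"orklund, T.~Husfeldt and M.~Koivisto (2009) showed that the proper vertex
colorings of a graph with $n$ vertices can be counted in time $2^n n^{O(1)}$.
Applied to line graphs, their algorithm counts proper edge colorings in time
$2^{O(n^2)}$. It is a long-standing question whether edge coloring needs a
quadratic exponent. We answer this question for the counting problem.
Unless the randomized version of the Satisfiability Hypothesis of R.~Stearns and
H.~Hunt (1990) fails, there is no $\varepsilon>0$ for which the proper edge
colorings of a simple graph, with a given number of colors, can be counted in
time $2^{O(n^{2-\varepsilon})}$. The proof isolates one coefficient of the edge
chromatic polynomial modulo $2$. It uses the Cayley identity for Pfaffians and a
divisibility theorem for the edge chromatic polynomial.
\end{abstract}

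\tableofcontents

\section{Introduction}
\label{se:intro}

A theorem of A.~Bj\"orklund, T.~Husfeldt and M.~Koivisto, \cite{BHK}, states that
the chromatic polynomial of a graph of order $n$ can be computed in time
$2^n n^{O(1)}$, however many edges the graph has. The same is true of the whole
Tutte polynomial, \cite{BHKK}. No such result is known for edge colorings.

In this paper graphs are finite and simple. A {\em multigraph} may have parallel
edges but no loops. The {\em order} of a graph is its number of vertices. An edge
coloring is {\em proper} if edges with a common end get different colors. The
number of proper edge colorings of $G$ with $\kappa$ available colors is a
polynomial in $\kappa$, the {\em edge chromatic polynomial} $\ce(G;X)\in\Z[X]$.
It is the chromatic polynomial of the line graph of $G$, and has degree $|E(G)|$.

\begin{framed}
\begin{trivlist}\item[]
\textbf{Problem:} \EC\\
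\textbf{Input:} Graph $G$ of order $n$, integer $\kappa$ with $0\le\kappa\le n^2$.\\
\textbf{Output:} The number $\ce(G;\kappa)$.
\end{trivlist}
\end{framed}

By interpolation, this problem is equivalent to computing $\ce(G;X)$. By
\cite{BHK} it can be solved in time $2^{|E(G)|}n^{O(1)}\le 2^{O(n^2)}$. We
determine the best possible power of $n$ in this bound.

\subsection{Earlier work}

Deciding whether $\ce(G;3)>0$ is $\bNP$-complete, as shown by I.~Holyer,
\cite{HolyerEC}. For each fixed $\kappa\ge3$, computing $\ce(G;\kappa)$ is
$\#\bP$-hard. This is due to J.-Y.~Cai, H.~Guo and T.~Williams for multigraphs,
\cite{CGW}, and to J.-Y.~Cai and A.~Govorov for simple graphs, \cite{CG}.
A graph which is edge colorable with a fixed number of colors has $O(n)$ edges.
Hence these results cannot rule out running time $2^{O(n)}$.

Whether edge coloring can be done in time $2^{O(n)}$, or at least $2^{o(n^2)}$,
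has been asked repeatedly, usually for the decision problem, see \cite{KS,KM}.
S.~Akmal and T.~Koana solve the decision problem in time
$2^{|E(G)|-3n/5}n^{O(1)}$, \cite{AK}. A.~Kulikov and I.~Mihajlin found an
obstacle to proving lower bounds of the exact form $\alpha^{n^2}$ by fine-grained
reductions, \cite{KM}. It does not apply to bounds of the form $2^{n^{2-o(1)}}$.

The result closest to ours is due to \L.~Kowalik and A.~Soca{\l}a, \cite{KS}. They
obtain a quadratic exponent for {\em list} edge coloring, where each edge comes
with its own set of allowed colors. Their reduction uses the lists to encode a
formula. Without lists, to the best of our knowledge, no lower bound beyond
$2^{O(n)}$ was known under any standard hypothesis, either for deciding or for
counting.

\subsection{The main result}

The bound in \cite{KS} was stated under the Exponential Time Hypothesis, whose
refutation was announced in October 2026. We use instead the older
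{\em Satisfiability Hypothesis} (SH) of R.~Stearns and H.~Hunt, \cite{SH}, with
which the new algorithms are consistent. For an account of these developments,
and for equivalent forms of SH, see \cite{MIT}. We need the randomized version.

\begin{framed}
\noindent
\textbf{Randomized SH:} There is no $\delta>0$ such that a bounded-error
randomized algorithm decides satisfiability of 3CNF formulas with $m$ clauses in
time $2^{O(m^{1-\delta})}$.
\end{framed}

\begin{theorem}
\label{th:main}
Assume randomized SH, and let $\varepsilon>0$. Then no algorithm, deterministic
or bounded-error randomized, solves \EC{} in time $2^{O(n^{2-\varepsilon})}$.
\end{theorem}

So the power $2$ is optimal, and the edge chromatic polynomial cannot be computed
in time $2^{O(n)}$. Theorem~\ref{th:main} follows from an unconditional and
deterministic reduction. Let \PS{} be the problem of computing the parity of the
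number of satisfying assignments of a 3CNF formula. Clauses have at most three
literals, and every variable is assumed to occur.

\begin{theorem}
\label{th:reduction}
For every $\eta>0$ there are $\delta>0$ and a deterministic algorithm which solves
\PS{} on formulas with $m$ clauses in time $2^{O(m^{1-\delta})}$, using an oracle
for \EC{} on graphs of order $O(m^{1/2+\eta})$.
\end{theorem}

Our results concern counting, with the number of colors as part of the input.
They give no lower bound for computing the chromatic index.

\subsection{The method}

The graphs in Theorem~\ref{th:reduction} have far fewer vertices than the formula
has clauses. We therefore cannot afford a separate gadget for each edge. Nor can
we afford inclusion--exclusion over all the edges, since this takes longer than
solving the formula by brute force.

We interpolate $\ce(G;X)$ and then reduce its coefficients modulo $2$. The result
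can be written as a derivative of the $X$-th power of a Pfaffian. The Cayley
identity for Pfaffians then allows us to forbid a color on a whole set of vertices
by adding just one vertex. The price is a weighted sum over exponentially many
subgraphs, of which we need the coefficient of a certain power $X^\nu$. The weight
of a subgraph with $\sigma$ deleted edges is divisible by about $X^{\sigma/2}$.
Our main step is to arrange that the edge chromatic polynomial of {\em every}
subgraph in the sum is divisible, modulo $2$, by a power of $X$ almost as large as
$X^\nu$. Only the terms with small $\sigma$ then matter, and these are few.

\subsection*{Outline of the paper}
Section~\ref{se:mod2} relates the edge chromatic polynomial to Pfaffians.
Section~\ref{se:div} contains the divisibility theorem. In
Section~\ref{se:proof} we give the reductions and prove Theorems~\ref{th:main}
and~\ref{th:reduction}. Section~\ref{se:conclu} closes with open problems.

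\section{The edge chromatic polynomial modulo $2$}
\label{se:mod2}

For $f,g\in\Z[X]$ we write $f\equiv g$ if all coefficients of $f-g$ are even. We
denote by $\ord f$ the least $i$ such that the coefficient of $X^i$ in $f$ is odd,
with $\ord f=\infty$ if $f\equiv0$. Thus $\ord(fg)=\ord f+\ord g$ and
$\ord(f+g)\ge\min\{\ord f,\ord g\}$. A set is {\em even} if its size is even.

\subsection{Pfaffians}

Let $V$ be a linearly ordered even set. Take variables $x_{uv}$ for $u<v$ in $V$,
and put $x_{vu}=-x_{uv}$ and $x_{uu}=0$. For a multigraph $H$ on $V$, let $x^H$ be
the product of the variables $x_{uv}$, $u<v$, over the edges $uv$ of $H$. For
$N\subseteq V$, let $\Pf_N$ be the Pfaffian of $(x_{uv})_{u,v\in N}$. So
$$
\Pf_N=\sum_M \pm x^M,
$$
where $M$ ranges over the perfect matchings of the complete graph on $N$. In
particular $\Pf_\emptyset=1$, and $\Pf_N=0$ if $|N|$ is odd. The derivative of
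$\Pf_N$ with respect to $x_{uv}$ is $\pm\Pf_{N\setminus\{u,v\}}$ if $u,v\in N$,
and is $0$ otherwise.

Let $A$ be the skew-symmetric matrix with all entries above the diagonal equal to
$1$. Expansion along the first row shows that $\Pf_N(A)=1$ for every even $N$.
For $Q\in\C[x]$, let $Q(\partial)$ be the operator obtained by substituting
$\partial/\partial x_{uv}$ for $x_{uv}$, $u<v$.

\begin{lem}
\label{le:eval}
Let $U_1,\dots,U_r\subseteq V$ be even sets, where $r\ge0$.
\begin{enumerate}[(i)]
\item
For every $Q\in\C[x]$ there is a polynomial $\ev{Q}_{U_1,\dots,U_r}\in\C[X]$ whose
value at every integer $s\ge r$ is
$$
\Big(Q(\partial)\Big(\Pf_V^{\,s-r}\prod_{i=1}^r\Pf_{V\setminus U_i}\Big)\Big)(A).
$$
It is linear in $Q$, and it has integer coefficients if $Q$ has.
\item
For a multigraph $H$ on $V$ and $s\ge r$, the integer
$\ev{x^H}_{U_1,\dots,U_r}(s)$ has the same parity as the number of proper edge
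colorings of $H$ with $s$ colors in which, for $1\le i\le r$, color $i$ appears at
no vertex of $U_i$.
\item
For $r=0$ we have $\ev{x^H}\equiv\ce(H;X)$.
\end{enumerate}
\end{lem}

\begin{proof}
It suffices to treat $Q=x^H$. Regard the $s$ factors of the product as colors. By
the Leibniz rule the derivative is a sum over all maps from $E(H)$ to the colors.
A term vanishes unless the map is a coloring as in (ii), and in that case its
value at $A$ is $\pm1$. The sign depends only on the classes of the colors
$1,\dots,r$ and on the partition of the other edges into non-empty color classes.
If this partition has $j$ blocks, the same data arise from
$(s-r)(s-r-1)\cdots(s-r-j+1)$ colorings. So the value in (i) is a signed sum of
such falling factorials, with terms and signs not depending on $s$. The number of
colorings is the same sum with all signs positive.
\end{proof}

\subsection{The Cayley identity}

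Put $\beta_l(X)=X(X+2)\cdots(X+2l-2)$, so that $\beta_l(X)\equiv X^l$. The
following identity goes back to G.~Shimura. We quote it in the form given by
S.~Caracciolo, A.~Sokal and A.~Sportiello.

\begin{theorem}[{\cite[Theorem 2.3]{CSS}}]
\label{th:cayley}
For every even $U\subseteq V$ and every integer $s\ge1$,
$$
\Pf_U(\partial)\,\Pf_V^{\,s}=\pm\beta_{|U|/2}(s)\,\Pf_V^{\,s-1}\,\Pf_{V\setminus U},
$$
with a sign which does not depend on $s$.
\end{theorem}

The identity can be iterated along sets which are almost nested.

\begin{lem}
\label{le:nested}
Let $U_1,\dots,U_r$ be even sets with $|U_i\setminus U_h|\le1$ whenever $h<i$. Put
$Q_0=\prod_{i}\Pf_{U_i}$ and $b(X)=\prod_{i}\beta_{|U_i|/2}(X-i+1)$. Then for all
integers $s\ge r$,
\begin{equation}
\label{eq:nested}
Q_0(\partial)\,\Pf_V^{\,s}=\pm\, b(s)\,\Pf_V^{\,s-r}\prod_{i=1}^r\Pf_{V\setminus U_i},
\end{equation}
with a sign which does not depend on $s$. Consequently
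$\ev{QQ_0}=\pm\, b\cdot\ev{Q}_{U_1,\dots,U_r}$ for every $Q$.
\end{lem}

\begin{proof}
Apply $\Pf_{U_1}(\partial),\dots,\Pf_{U_r}(\partial)$ in this order. For $h<i$,
every pair of elements of $U_i$ meets $U_h$. So no variable of $\Pf_{U_i}$ occurs
in $\Pf_{V\setminus U_h}$. The $i$-th operator therefore acts only on the factor
$\Pf_V^{\,s-i+1}$, and Theorem~\ref{th:cayley} applies.
\end{proof}

\subsection{Trading vertices for Pfaffians}

Let $G$ be a graph with vertex set $V\sqcup Z$, where $Z$ is an independent set.
Isolated vertices do not affect $\ce$, so we may assume that $V$ is even. Let
$N_z\subseteq V$ be the neighborhood of $z\in Z$, and let $d_u$ be the degree in
$G$ of $u\in V$.

A {\em selection} is a family $I=(I_z)_{z\in Z}$ with $I_z\subseteq N_z$. The full
selection $(N_z)_{z\in Z}$ is denoted by $N$. Let $G_I$ be obtained from $G$ by
deleting the edges $zu$ with $u\in N_z\setminus I_z$. Let $\sigma(I)$ be the number
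of deleted edges, and let $r_u(I)$ be the number of those incident with $u$. Put
$$
w_I(X)=\prod_{u\in V}\prod_{i=1}^{r_u(I)}(X-d_u+i),
\qquad
Q_I=x^{G[V]}\prod_{z\in Z}\Pf_{I_z}.
$$

\begin{lem}
\label{le:trade}
With sums ranging over all selections, the following hold.
\begin{enumerate}[(i)]
\item $\ce(G;X)\equiv\sum_I w_I\cdot\ev{Q_I}$.
\item $\ev{Q_N}\equiv\sum_I w_I\cdot\ce(G_I;X)$.
\item $\ord w_I\ge\frac12\big(\sigma(I)-|\bigcup_z N_z|\big)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By M\"obius inversion in the partition lattice, the indicator that the edges
at $z$ have distinct colors equals
$$
\sum_\pi\prod_{B\in\pi}(-1)^{|B|-1}(|B|-1)!\cdot[\,B\mbox{ is monochromatic}\,],
$$
where $\pi$ ranges over the partitions of the set of edges at $z$. Insert this for
every $z\in Z$. For each choice of partitions we have to count the colorings which
are constant on the blocks and proper at the vertices of $V$. Their number is zero
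or a chromatic polynomial, so it lies in $\Z[X]$. A choice with a block of size at
least $3$ has an even coefficient and can be discarded.

The remaining choices have coefficient $\pm1$. Each consists of a selection $I$,
which records the edges in blocks of size $2$, and a perfect matching $M_z$ on
each $I_z$. A block $\{zu,zv\}$ behaves like one edge $uv$. A block $\{zu\}$
behaves like a pendant edge at $u$. Once the other $d_u-r_u(I)$ edges at $u$ are
colored, the pendant edges at $u$ can be colored in
$\prod_{i=1}^{r_u(I)}(X-d_u+i)$ ways. So the choice contributes
$\pm w_I\cdot\ce(H;X)$, where $H$ is the multigraph obtained by adding all the
$M_z$ to $G[V]$. Now sum over the matchings and use Lemma~\ref{le:eval}(iii).

(ii) Write $J\subseteq I$ if $J_z\subseteq I_z$ for all $z$. The degree of $u$ in
$G_I$ is $d_u-r_u(I)$. Hence the weight of $J\subseteq I$, taken as a selection in
$G_I$, is $w_J/w_I$. Applying (i) to $G_I$ gives
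$$
w_I\cdot\ce(G_I;X)\equiv\sum_{J\subseteq I}w_J\cdot\ev{Q_J}.
$$
In the sum over all $I$, the term of $J$ occurs $2^{\sigma(J)}$ times. Only $J=N$
survives, and $w_N=1$.

(iii) At least $(r_u(I)-1)/2$ of the factors belonging to $u$ are congruent to
$X$. Sum this over $u\in\bigcup_zN_z$.
\end{proof}

\section{A divisibility theorem}
\label{se:div}

Let $k,t\ge1$. A {\em $(k,t)$-band} in a graph $G$ consists of distinct vertices
$v_1,\dots,v_{tk+k-1}$ and $y_1,\dots,y_{tk}$ such that the neighborhood of $y_i$
in $G$ is exactly $\{v_i,\dots,v_{i+k-1}\}$. Nothing is required of the rest of
$G$.

\begin{theorem}
\label{th:band}
If $G$ contains a $(k,t)$-band, then
$$
\ord\ce(G;X)\ \ge\ \frac{k^2}{8}-\frac{k^2}{16t}-tk.
$$
\end{theorem}

The exact value $1/8$ of the leading constant will matter in
Section~\ref{se:second}. Although the theorem is a statement modulo $2$, we prove
it by exhibiting a monic divisor in characteristic $0$.

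\subsection{Representations of the general linear group}

Let $W$ be the complex vector space with basis $(e_u)_{u\in V}$. Putting
$x_{uv}=e_u\wedge e_v$ identifies $\C[x]$ with the symmetric algebra of
$\Lambda^2W$, on which $\GL(W)$ acts. The Pfaffian of $(w_i\wedge w_j)_{i,j\le 2l}$
is multilinear and alternating in $w_1,\dots,w_{2l}$. So it defines an equivariant
linear map $\Lambda^{2l}W\to\C[x]$. This map sends $e_N=\bigwedge_{u\in N}e_u$ to
$\Pf_N$.

The irreducible polynomial representations of $\GL(W)$ are indexed by Young
diagrams $\lambda$, with row lengths $\lambda_i$ and column lengths $\lambda'_j$.
The {\em shapes} of a representation are the diagrams of its irreducible
constituents. We use three classical facts, see \cite{GW}, and \cite{AD} for the
first.

\begin{description}
\item[(A)]
$\C[x]=\bigoplus_\lambda R_\lambda$, where $\lambda$ ranges over the diagrams whose
column lengths are even and at most $|V|$. Here $R_\lambda$ is irreducible of shape
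$\lambda$. It contains $q_\lambda=\prod_j\Pf_{V_j}$, where $V_j$ consists of the
first $\lambda'_j$ elements of $V$.
\item[(B)]
(Pieri's rule.) Every shape of $S\otimes\Lambda^lW$ is obtained from a shape of $S$
by adding $l$ boxes, at most one in each row.
\item[(C)]
(A consequence of Schur--Weyl duality.) If $W_0\subseteq W$ has dimension $r$, then
every shape of the subrepresentation of $W^{\otimes p}$ generated by
$W_0^{\otimes p}$ has at most $r$ rows.
\end{description}

Put $b_\lambda(X)=\prod_j\beta_{\lambda'_j/2}(X-j+1)$. The next lemma is a version
of a known extension of the Cayley identity, cf.\ \cite{FK}. We include the short
proof.

\begin{lem}
\label{le:isotypic}
If $Q\in R_\lambda$, then $\ev{Q}$ is a constant multiple of $b_\lambda$.
\end{lem}

\begin{proof}
As $R_\lambda$ is irreducible, it is spanned by the polynomials $gq_\lambda$ with
$g\in\GL(W)$. The operator $x_{uv}(\partial)$ differentiates a function of a
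skew-symmetric matrix in the direction $e_ue_v^T-e_ve_u^T$. The operator
$(gx_{uv})(\partial)$ differentiates in the direction $g(e_ue_v^T-e_ve_u^T)g^T$.
Moreover $\Pf_V(gYg^T)=\det(g)\,\Pf_V(Y)$. Choose $Y$ with $gYg^T=A$. By the chain
rule,
$$
\ev{gq_\lambda}(s)=\det(g)^s\cdot\big(q_\lambda(\partial)\,\Pf_V^{\,s}\big)(Y).
$$
The sets $V_j$ are nested, so \eqref{eq:nested} applies. Since
$\Pf_V(Y)=1/\det(g)$, for all large $s$ the right-hand side is $b_\lambda(s)$ times
a number which does not depend on $s$.
\end{proof}

\subsection{Staircases with holes}

Let $\rho_k$ be the staircase diagram with rows of lengths $k,k-1,\dots,1$.

\begin{lem}
\label{le:staircase}
Let $v_1,\dots,v_k\in V$ be distinct, and let $I_1,\dots,I_k\subseteq V$. Let $\tau$
be the number of pairs $(i,j)$ with $i\le j$ and $v_i\notin I_j$. If $Q$ is a
multiple of $\prod_j\Pf_{I_j}$ in $\Z[x]$, then
$$
\ord\ev{Q}\ \ge\ \frac{k^2}{8}-\frac{k}{4}\sqrt{2\tau}.
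$$
\end{lem}

\begin{proof}
We may assume that every $I_j$ is even and that $\sqrt{2\tau}<k$, as otherwise
there is nothing to prove. By linearity we may assume that
$Q=x^H\prod_j\Pf_{I_j}$ for a multigraph $H$. Put
$\ell=k-\lfloor\sqrt{2\tau}\rfloor$ and $T_j=I_j\cap\{v_1,\dots,v_j\}$. Let $S$ be
the subrepresentation of $\bigotimes_j\Lambda^{|T_j|}W$ generated by
$\xi=e_{T_1}\otimes\dots\otimes e_{T_k}$.

We claim that every shape $\mu$ of $S$ contains $\rho_\ell$. Let $0\le r\le k$. The
first $r$ factors of $\xi$ involve only $e_{v_1},\dots,e_{v_r}$. By (C) their tensor
product generates a representation whose shapes have at most $r$ rows. By (B) each
of the other $k-r$ factors adds at most one box to row $r+1$. Hence
$\mu_{r+1}\le k-r$ for all these $r$, that is, $\mu\subseteq\rho_k$. Also
$|\mu|=\sum_j|T_j|=|\rho_k|-\tau$. Suppose that a box of $\rho_\ell$ is missing from
$\mu$. Then so are all boxes of $\rho_k$ weakly below it and weakly to its right.
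These form a staircase with at least $k-\ell+1>\sqrt{2\tau}$ rows, so there are
more than $\tau$ of them. This contradiction proves the claim.

The polynomial $Q$ lies in the image of an equivariant linear map
$S\otimes W^{\otimes p}\to\C[x]$, for a suitable $p$. Indeed, wedge the $j$-th
factor with $|I_j\setminus T_j|$ further vectors and take its Pfaffian, wedge the
remaining vectors in pairs to obtain the factors of $x^H$, and multiply the
results. By the claim and (B), every shape of $S\otimes W^{\otimes p}$ contains
$\rho_\ell$. So by (A), $Q$ lies in the sum of the $R_\lambda$ with
$\lambda\supseteq\rho_\ell$.

For such $\lambda$ we have $\lambda'_j\ge\ell-j+1$. Hence $b_\lambda$ is divisible
by
$$
b_*(X)=\prod_{j=1}^{\ell}\beta_{\lceil(\ell-j+1)/2\rceil}(X-j+1).
$$
By Lemma~\ref{le:isotypic}, $b_*$ divides $\ev{Q}$ in $\C[X]$. Both polynomials
have integer coefficients and $b_*$ is monic, so $b_*$ divides $\ev{Q}$ in $\Z[X]$.
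The factors with odd $j$ are congruent to powers of $X$. Therefore
$$
\ord\ev{Q}\ge\ord b_*\ge\tfrac12\big(\ell+(\ell-2)+(\ell-4)+\cdots\big)
\ge\frac{\ell^2}{8}\ge\frac{k^2}{8}-\frac k4\sqrt{2\tau},
$$
where the sum runs over the positive terms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:band}]
Apply Lemma~\ref{le:trade}(i) with $Z=\{y_1,\dots,y_{tk}\}$. Consider a selection
$I$, and put $\sigma=\sigma(I)$. The band contains $t$ edge-disjoint staircases:
for $0\le h<t$ and $1\le i\le j\le k$, the vertex $y_{hk+j}$ is adjacent to
$v_{hk+k-1+i}$. For some $h$, at most $\sigma/t$ of these edges are deleted in
$G_I$. So Lemma~\ref{le:staircase} applies to $Q_I$ with $\tau\le\sigma/t$. The set
$Z$ has fewer than $2tk$ neighbors. Together with Lemma~\ref{le:trade}(iii) this
gives
$$
\ord\big(w_I\cdot\ev{Q_I}\big)\ \ge\
\frac\sigma2-tk+\frac{k^2}{8}-\frac k4\sqrt{\frac{2\sigma}{t}}.
$$
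By the inequality of the arithmetic and geometric means,
$\frac k4\sqrt{2\sigma/t}\le\frac\sigma2+\frac{k^2}{16t}$. So every term of the sum
satisfies the required bound.
\end{proof}

\section{Counting edge colorings has exponent $2$: the proof}
\label{se:proof}

\subsection{Reductions}

Let $D$ be a graph and let $N_1,\dots,N_p\subseteq V(D)$. A {\em cover} is a tuple
$(M_1,\dots,M_p)$ such that $M_i$ is a perfect matching of the induced subgraph
$D[N_i]$, and every edge of $D$ lies in exactly one $M_i$.

\begin{framed}
\begin{trivlist}\item[]
\textbf{Problem:} \MC\\
\textbf{Input:} Graph $D$, sets $N_1,\dots,N_p\subseteq V(D)$ with $p\le|V(D)|$.\\
\textbf{Output:} The parity of the number of covers.
\end{trivlist}
\end{framed}

We proceed along the chain
\begin{center}
\PS{} $\propto$ \MC{} $\propto$ \EC.
\end{center}
The two steps are as follows.

\begin{proposition}
\label{pr:first}
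For every $\gamma>0$ there is a polynomial time algorithm which transforms an
instance of \PS{} with $m$ clauses into an instance of \MC{} with the same answer
and with $|V(D)|=O(m^{1/2+\gamma})$.
\end{proposition}

\begin{proposition}
\label{pr:second}
Given an instance of \MC, put $k=2|V(D)|$, and let $t$ be an integer with
$1\le t\le k$. The instance can be solved deterministically in time
$2^{O((k^2/t+tk)\log k)}$, using an oracle for \EC{} on graphs of order $O(tk)$.
\end{proposition}

\subsection{From formulas to matching covers}

We first build an instance of bounded degree and then identify vertices.
Compressing a sparse instance in this way is the strategy of \cite{CFG} and
\cite{KS}. We start with a parity argument of a standard kind, cf.\ \cite{CDL}.
Let $i(J)$ denote the number of independent sets of a graph $J$.

\begin{lem}
\label{le:is}
Given a 3CNF formula with $m$ clauses, one can construct in polynomial time a graph
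$J_0$ of order $O(m)$ and maximum degree at most $4$, such that $i(J_0)$ has the
same parity as the number of satisfying assignments.
\end{lem}

\begin{proof}
For each variable which occurs more than once, replace the occurrences by distinct
copies and link the copies by a cycle of implications. This preserves the number of
satisfying assignments, and now each literal occurs in at most two clauses. For
each variable $x$ take a triangle with vertices $x$, $\neg x$ and $z_x$. For each
clause take a vertex adjacent to its literals.

Choose at most one vertex from each triangle. The choice extends to an independent
set in $2^f$ ways, where $f$ is the number of clauses with no chosen literal. So
modulo $2$ we count the choices with $f=0$. If some triangle has no chosen literal,
add or remove $z_x$ in the first such triangle. This pairs off all choices with
$f=0$ other than the satisfying assignments.
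\end{proof}

Fix an integer $d\ge2$. Until the end of this subsection, implied constants may
depend on $d$. Let $q$ be the least positive integer with
$(q^{2d-2}/d)^d\ge|V(J_0)|$. The squared Euclidean norm takes at most $dq^2$ values
on $\{1,\dots,q\}^d$. As in the construction of F.~Behrend, \cite{Behrend}, choose
a set $B\subseteq\{1,\dots,q\}^d$ of at least $q^{d-2}/d$ vectors of equal norm.
We use
$$
\Sigma=\{1,\dots,q\}^d\times B
$$
as an alphabet, and call the elements of $\Sigma^d$ {\em words}. The number of
words is at least $|V(J_0)|$ and at most polynomial in $m$.

Let $J$ be obtained from $J_0$ by replacing each edge by a path with $3d+1$ edges.

\begin{lem}
\label{le:words}
\begin{enumerate}[(i)]
\item $i(J)$ and $i(J_0)$ have the same parity.
\item In polynomial time one can assign words to the vertices of $J$, so that the
words of adjacent vertices differ in at most one position and each word is used
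$O(1)$ times.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The transfer matrix of an edge for independent sets is
$\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$. Its cube is the
identity modulo $2$.

(ii) We use the routing argument for rearrangeable networks, \cite{Benes}. Every
permutation $\pi$ of $\Sigma^d$ is a product of $2d-1$ permutations, each of which
changes every word in at most one position. This is trivial for words of length
$1$. For the induction step, take two copies of $\Sigma^{d-1}$, and draw an edge
from $w$ to $w'$ for each equation $\pi(\alpha,w)=(\alpha',w')$. This bipartite
multigraph is $|\Sigma|$-regular. So we can find a proper edge coloring of it with
color set $\Sigma$. If the edge has color $\theta$, move
$$
(\alpha,w)\to(\theta,w)\to(\theta,w')\to(\alpha',w').
$$
The first and the last move are permutations of the required kind. For each
$\theta$ the middle move is a permutation of $\Sigma^{d-1}$, which we decompose by
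induction.

Give the vertices of $J_0$ distinct words. Split $E(J_0)$ greedily into seven
matchings, and orient the edges. For each matching take a permutation of $\Sigma^d$
which sends the word of each tail to the word of its head. Write it as a product of
$3d+1$ permutations as above, padding with identities. Give the inner vertices of
each path the successive images of the word of its tail. Then each word is used at
most $1+7\cdot3d$ times.
\end{proof}

Next we encode independent sets by covers. The idea of gluing gadgets which have
exactly two states is taken from I.~Holyer's work on edge partitions,
\cite{HolyerEP}.

For each vertex of $J$ take a {\em prism}. It consists of two $8$-cycles
$(s_i)_{i\in\Z_8}$ and $(s'_i)_{i\in\Z_8}$, called {\em rims}, and the eight
{\em rungs} $s_is'_i$. Its {\em squares} are the sets
$\{s_i,s_{i+1},s'_i,s'_{i+1}\}$. The four squares with $i$ even are called
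{\em ports}; they are pairwise disjoint. The other four are the {\em odd squares}.

For each edge of $J$ choose a port in each of the two corresponding prisms, using no
port twice. Suppose the chosen ports are $\{s_i,s_{i+1},s'_i,s'_{i+1}\}$ and
$\{r_j,r_{j+1},r'_j,r'_{j+1}\}$. We glue them with a twist, by identifying
$$
s_i=r_j,\qquad s_{i+1}=r_{j+1},\qquad s'_i=r'_{j+1},\qquad s'_{i+1}=r'_j,
$$
and merging the rim edges which now coincide. The glued port induces $K_4$. Its
three perfect matchings are the two common rim edges, the two rungs of the first
prism, and the two rungs of the second.

Call the resulting graph $D_0$. Let $\mathcal N_0$ consist of the vertex sets of
all rims and all squares, where a glued port is listed once.

\begin{lem}
\label{le:prisms}
The number of covers of $(D_0,\mathcal N_0)$ is $i(J)$.
\end{lem}

\begin{proof}
Two prisms share at most one port. So in $D_0$ each rim still induces an $8$-cycle
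and each odd square a $4$-cycle. A rim edge in an odd square lies in exactly two
sets of $\mathcal N_0$, namely its rim and that square. Hence the matching chosen
for one rim determines those of the four odd squares, and these determine that of
the other rim. This leaves two states for each prism.
\begin{description}
\item[On:] The rims cover the rim edges of the ports, and the odd squares cover
their own rim edges.
\item[Off:] The rims cover the rim edges of the odd squares, and the odd squares
cover all the rungs.
\end{description}
In both states the edges outside the ports are covered exactly once. In a port
which is not glued, the uncovered edges form a perfect matching, and the port must
use it. Now consider a glued port. If both prisms are on, the common rim edges are
covered twice. Otherwise the prisms cover two different perfect matchings of $K_4$,
and the port must use the third. So covers correspond bijectively to independent
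sets of $J$, via the set of prisms which are on.
\end{proof}

Let $\Gamma$ be obtained from $D_0$ by adding, for each set in $\mathcal N_0$, an
{\em apex} adjacent to the elements of that set. An apex is said to belong to the
prism or prisms from which its set comes. The maximum degree of $\Gamma$ is at most
$10$. Each vertex belongs to one prism or to two glued ones, and adjacent vertices
belong to a common prism. Give each vertex of $\Gamma$ the word of a prism to which
it belongs. Then the words of adjacent vertices differ in at most two positions,
and each word is used $O(1)$ times.

Choose greedily a positive integer $h(x)=O(1)$ for each vertex $x$ of $\Gamma$, so
that two distinct vertices get different integers if they are adjacent or have the
same word. Let $P_1(x)$ be the set of positions in which the word of $x$ differs
from the word of some neighbor. Let $P_2(x)$ be the union of $P_1(x)$ and the sets
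$P_1(x')$ for the neighbors $x'$ of $x$. Then $|P_2(x)|\le220$. The {\em label}
$\varphi(x)$ consists of the following data:
\begin{enumerate}[(a)]
\item whether $x$ is an apex, the integer $h(x)$, and the sets $P_1(x)$ and $P_2(x)$;
\item the letters of the word of $x$ in the positions of $P_2(x)$;
\item for every position, the vector $a+h(x)c$, where $(a,c)\in\Sigma$ is the letter
of $x$ in that position.
\end{enumerate}
Adjacent vertices have different labels. As $|\Sigma|\le q^{2d}$ and
$q=O(m^{1/(2d(d-1))})$, the number of labels is
\begin{equation}
\label{eq:labels}
O\big(|\Sigma|^{220}q^{d^2}\big)=O\big(m^{(d+440)/(2d-2)}\big).
\end{equation}

The case $l=2$ of the next lemma says that $\varphi$ is a harmonious coloring in
the sense of \cite{HK}. The case $l=3$ says that identifying vertices with equal
labels creates no new triangles. In each position we use the argument of I.~Ruzsa
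and E.~Szemer\'edi, \cite{RS}.

\begin{lem}
\label{le:labels}
Let $l\in\{2,3\}$. Suppose that for each $i\in\Z_l$ the pair $x_ix'_{i+1}$ is an edge
of $\Gamma$ and $\varphi(x_i)=\varphi(x'_i)$. Then $x_i=x'_i$ for all $i$.
\end{lem}

\begin{proof}
The integers $h_i=h(x_i)=h(x'_i)$ are pairwise distinct. By the choice of $h$ it
suffices to show that $x_i$ and $x'_i$ have the same word. Fix a position.

Suppose first that the position lies in $P_1(x_i)=P_1(x'_i)$ for some $i$. Then it
lies in $P_2(x_i)$, in $P_2(x'_{i+1})$ and in $P_2(x_{i-1})$. This accounts for all
indices in $\Z_l$. By (b), the vertices $x_j$ and $x'_j$ have the same letter there
for every $j$.

Otherwise, for each $i$ the vertices $x_i$ and $x'_{i+1}$ have a common letter
$(a_i,c_i)$ in this position. By (c),
$$
a_i+h_ic_i=a_{i-1}+h_ic_{i-1}\qquad(i\in\Z_l).
$$
Summation gives $\sum_i(h_i-h_{i+1})c_i=0$. The coefficients are non-zero and add
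up to $0$. For $l=2$ this yields $c_0=c_1$. For $l=3$ it expresses one of the $c_i$
as a convex combination of the other two, with positive weights. Since they lie on
a sphere, all three are equal. The displayed equations now show that the $a_i$ are
equal as well.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:first}]
Let $D$ be the image of $D_0$ under $\varphi$. For each label $\zeta$ of an apex, let
$N_\zeta$ be the set of labels of the neighbors of the apexes labeled $\zeta$.

By Lemma~\ref{le:labels} with $l=2$, distinct edges of $\Gamma$ have distinct images.
So $\varphi$ induces a bijection from $E(D_0)$ to $E(D)$. Moreover, each element of
$N_\zeta$ comes from a unique apex $z$ labeled $\zeta$ and a unique neighbor of $z$.
By the case $l=3$, every edge of $D[N_\zeta]$ comes from an edge between two
neighbors of one such apex. Thus $D[N_\zeta]$ is the disjoint union of isomorphic
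images of the graphs $D_0[N]$, over the sets $N\in\mathcal N_0$ whose apex is labeled
$\zeta$. It follows that $\varphi$ induces a bijection between the covers of
$(D_0,\mathcal N_0)$ and those of $(D,(N_\zeta)_\zeta)$.

By Lemmas~\ref{le:is}, \ref{le:words} and~\ref{le:prisms}, the number of covers has
the required parity. Add isolated vertices to $D$ until there are at least as many
vertices as sets. For sufficiently large $d$, the bound \eqref{eq:labels} gives
$|V(D)|=O(m^{1/2+\gamma})$.
\end{proof}

\subsection{From matching covers to edge colorings}
\label{se:second}

Let $k\ge2$ be even and let $t\ge1$. The {\em frame} $F$ has vertices
$v_0,v_1,\dots,v_{tk+k-1}$ and $y_1,\dots,y_{tk}$. We write $u_i=v_{tk+i}$ for
$1\le i\le k-1$. The edges of $F$ are
$$
y_iv_j\quad(i\le j\le i+k-1)
\qquad\mbox{and}\qquad
u_iu_j\quad(i\ne j,\ i+j\ge k).
$$
So $F$ has even order and contains a $(k,t)$-band. The vertex $v_0$ is isolated, and
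$K=\{u_{k/2},\dots,u_{k-1}\}$ is a clique of size $k/2$.

A proper edge coloring of a multigraph on $V(F)$ is {\em admissible} if it uses
colors from $\{0,\dots,k-1\}$ and, for $1\le j\le k-1$, color $j$ appears at none of
$v_1,\dots,v_j$.

\begin{lem}
\label{le:frame}
$F$ has exactly one admissible coloring.
\end{lem}

\begin{proof}
Give $y_iv_j$ the color $j-i$, and $u_iu_j$ the color $i+j-k$. At $u_i$ the edges of
the first kind have colors at least $i$, and those of the second kind have colors
less than $i$. It follows that this coloring is proper, and it is admissible because
$j-i<j$.

For uniqueness, take an admissible coloring and reveal its edges in stages. Say
that a vertex has {\em bound} $l$ if all its unrevealed edges have colors at most $l$.
Suppose that the unrevealed edges at some vertex lead to vertices with bounds
$0,1,2,\dots$. These edges have distinct colors, so their colors must be
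$0,1,2,\dots$ respectively. Revealing them lowers each of these bounds by one.

We apply this observation to $y_1,\dots,y_{tk}$ in turn. Just before $y_i$ is
treated, $v_{i+l}$ has bound $l$ for $0\le l\le k-1$. For $i=1$ this is
admissibility. For larger $i$ it follows by induction, since the bound $k-1$ is
trivial. After $y_{tk}$ has been treated, $u_i$ has bound $i-1$.

We continue with $u_{k-j}$ for $j=1,\dots,k/2-1$. At its turn, the unrevealed edges
at $u_{k-j}$ lead to the vertices $u_i$ with $j\le i<k-j$, and $u_i$ has bound $i-j$.
So the observation applies again. All colors are now determined.
\end{proof}

Consider an instance $(D,N_1,\dots,N_p)$ of \MC{} with $|V(D)|=k/2$. We may assume
that each $N_i$ is even and that $\sum_i|N_i|=2|E(D)|$, since otherwise there is no
cover. Identify $V(D)$ with $K$, and let $F'$ be obtained from $F$ by deleting the
edges of $D$. Put $V=V(F)$. For $1\le j\le k-1$ let
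$$
L_j=\begin{cases}
\{v_1,\dots,v_j\}&\mbox{if $j$ is even,}\\
\{v_0,v_1,\dots,v_j\}&\mbox{if $j$ is odd.}
\end{cases}
$$
Finally, define
$$
Q=x^{F'}\prod_{i=1}^p\Pf_{N_i},
\qquad
\Phi=\Big\langle Q\prod_{j=1}^{k-1}\Pf_{L_j}\Big\rangle\in\Z[X],
\qquad
\nu=\frac{k^2}{8}+\frac k4 .
$$

\begin{lem}
\label{le:coefficient}
The coefficient of $X^\nu$ in $\Phi$ has the same parity as the number of covers.
\end{lem}

\begin{proof}
The sequence $L_{k-1},\dots,L_1$ satisfies the hypothesis of Lemma~\ref{le:nested}.
Hence $\Phi=\pm\, b\cdot\Psi$, where $\Psi=\ev{Q}_{L_{k-1},\dots,L_1}\in\Z[X]$ and
$$
b(X)=\prod_{j=1}^{k-1}\beta_{\lceil j/2\rceil}(X-k+j+1)
\equiv\prod_{j\ \mathrm{odd}}X^{(j+1)/2}\prod_{j\ \mathrm{even}}(X+1)^{j/2}.
$$
So $\ord b=1+2+\dots+k/2=\nu$. The coefficient in question therefore has the parity
of $\Psi(0)$. As $k$ is even, this is also the parity of $\Psi(k)$.

Expand $Q$ as $\sum\pm x^H$. Here $H$ is obtained by adding $M_1,\dots,M_p$ to $F'$,
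and $M_i$ ranges over the perfect matchings of the complete graph on $N_i$. The
vertex $v_0$ is isolated in $H$. By Lemma~\ref{le:eval}(ii), after renaming the
colors, $\Psi(k)$ has the parity of the sum over all $(M_1,\dots,M_p)$ of the number
of admissible colorings of $H$.

If $H$ has two parallel edges, exchanging their colors is an involution without fixed
points on the admissible colorings. So their number is even. Suppose that $H$ has no
parallel edges. Then the $M_i$ are pairwise disjoint and avoid $E(F')$. Since $K$ is
a clique of $F$, they are contained in $E(D)$. They have $|E(D)|$ edges in total, so
they form a cover. Conversely, each cover gives $H=F$, which has exactly one
admissible coloring by Lemma~\ref{le:frame}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:second}]
For each of the sets $N_1,\dots,N_p,L_1,\dots,L_{k-1}$, add to $F'$ a new vertex with
that set as its neighborhood. Let $Z$ be the set of new vertices and $G$ the
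resulting graph. It is simple and has order $n=O(tk)$. The set $Z$ has at most $2k$
neighbors, and at most $k^2$ edges are incident with it. By Lemma~\ref{le:trade}(ii),
\begin{equation}
\label{eq:sum}
\Phi\equiv\sum_Iw_I\cdot\ce(G_I;X).
\end{equation}

No edge at a vertex $y_i$ has been added or deleted, so every $G_I$ contains a
$(k,t)$-band. By Lemma~\ref{le:trade}(iii) and Theorem~\ref{th:band},
$$
\ord\big(w_I\cdot\ce(G_I;X)\big)\ \ge\
\frac{\sigma(I)}{2}-k+\frac{k^2}{8}-\frac{k^2}{16t}-tk.
$$
Put $\sigma_0=k^2/(8t)+5tk$. If $\sigma(I)>\sigma_0$, the right-hand side exceeds
$k^2/8+k/2$, and hence exceeds $\nu$. Such a selection does not affect the parity of
the coefficient of $X^\nu$ in \eqref{eq:sum}.

There are at most $(k^2+1)^{\sigma_0}$ selections with $\sigma(I)\le\sigma_0$. For
each of them we ask the oracle for $\ce(G_I;\kappa)$ with $\kappa=0,\dots,n^2$. We
interpolate $\ce(G_I;X)$, multiply by $w_I$, and take the coefficient of $X^\nu$.
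This takes polynomial time per selection. By Lemma~\ref{le:coefficient}, the sum of
these coefficients has the parity of the number of covers.
\end{proof}

\subsection{Combining the reductions}

\begin{proof}[Proof of Theorem \ref{th:reduction}]
Let $\gamma=\min\{\eta/4,1/10\}$ and apply Proposition~\ref{pr:first}. By adding
isolated vertices we may assume that $m^{1/2+\gamma}\le k=O(m^{1/2+\gamma})$. Apply
Proposition~\ref{pr:second} with $t=\lceil m^{3\gamma}\rceil\le k$. The queries have
order $O(m^{1/2+4\gamma})=O(m^{1/2+\eta})$. Since $1/2+4\gamma\le1-\gamma$, we have
$k^2/t+tk=O(m^{1-\gamma})$. So we can take $\delta=\gamma/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Suppose that there is such an algorithm, where we may assume $\varepsilon<1$. Use it
as the oracle in Theorem~\ref{th:reduction} with $\eta=\varepsilon/4$. Since
$(1/2+\eta)(2-\varepsilon)=1-\varepsilon^2/4$, each query takes time
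$2^{O(m^{1-\varepsilon^2/4})}$. If the algorithm is randomized, we answer each query
by the majority of $O(m)$ runs, which makes the total error probability at most
$2^{-m}$. Thus \PS{} can be solved in time $2^{O(m^{1-\delta})}$ for some $\delta>0$.

We pass to satisfiability by the isolation method of L.~Valiant and V.~Vazirani,
\cite{VV}. Let a formula have $m$ clauses and variables $x_1,\dots,x_v$, where
$v\le3m$. Choose uniformly at random an integer $l\in\{2,\dots,v+1\}$, an $l\times v$
Toeplitz matrix $T$ over $\mathbb F_2$, and a vector $b\in\mathbb F_2^l$. Add the
constraint $Tx+b=0$. The maps $x\mapsto Tx+b$ form a pairwise independent family. So
a satisfiable formula is left with exactly one solution with probability at least
$1/(8v)$, while an unsatisfiable formula stays unsatisfiable.

The entries of $Tx$ are coefficients of a product of two polynomials of degree $O(v)$
over $\mathbb F_2$. They are computed by a circuit of size $v(\log v)^{O(1)}$, which
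can be constructed in polynomial time, \cite{Schoenhage}. With one new variable for
each gate we obtain a 3CNF formula with $m(\log m)^{O(1)}$ clauses and the same number
of solutions as the constrained formula. We repeat this $O(m)$ times and accept if
some trial has an odd number of solutions. This decides satisfiability with bounded
error in time $2^{O(m^{1-\delta/2})}$, contrary to randomized SH.
\end{proof}

Slightly more than $n$ colors already exclude running time $2^{O(n\log n)}$.

\begin{corollary}
\label{co:colors}
Assume randomized SH, and let $1<\alpha\le2$ and $\varepsilon>0$. Then the restriction
of \EC{} to $\kappa\le n^\alpha$ cannot be solved in time
$2^{O(n^{\alpha-\varepsilon})}$.
\end{corollary}

\begin{proof}
Pad an instance of order $n$ with isolated vertices until its order is
$\lceil n^{2/\alpha}\rceil$. It now satisfies the restriction, and could be solved in
time $2^{O(n^{2-2\varepsilon/\alpha})}$. This contradicts Theorem~\ref{th:main}.
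\end{proof}

\section{Conclusions and open problems}
\label{se:conclu}

The chromatic polynomial of a graph of order $n$ can be computed in time $2^{O(n)}$.
We have shown that, under randomized SH, the optimal power of $n$ in the corresponding
bound for the edge chromatic polynomial is $2$.

Our reduction needs a coefficient of $\ce(G;X)$ of high degree, and so it uses many
colors. Corollary~\ref{co:colors} leaves out the range closest to the chromatic index.

\begin{problem}
Let $\Delta$ be the maximum degree of a graph $G$ of order $n$. Can $\ce(G;\Delta)$ or
$\ce(G;\Delta+1)$ be computed in time $2^{O(n^{2-\varepsilon})}$ for some
$\varepsilon>0$?
\end{problem}

Two further restrictions come from our method. The frame contains a large clique, and
the reduction recovers only the parity of the number of satisfying assignments.

\begin{problem}
Does the lower bound of Theorem~\ref{th:main} hold
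\begin{enumerate}[(i)]
\item for bipartite graphs?
\item for deterministic algorithms, assuming only the counting version of SH from
\cite{MIT}?
\end{enumerate}
\end{problem}

\begin{thebibliography}{99}
\small

\bibitem{AD}
S.~Abeasis and A.~Del Fra.
Young diagrams and ideals of Pfaffians.
{\em Adv. Math.} 35 (1980), 158--178.

\bibitem{AK}
S.~Akmal and T.~Koana.
Faster edge coloring by partition sieving.
In {\em STACS 2025}, LIPIcs 327, Article 7. arXiv:2501.05570.

\bibitem{Behrend}
F.~A.~Behrend.
On sets of integers which contain no three terms in arithmetical progression.
{\em Proc. Nat. Acad. Sci. USA} 32 (1946), 331--332.

\bibitem{Benes}
V.~E.~Bene\v{s}.
{\em Mathematical Theory of Connecting Networks and Telephone Traffic}.
Academic Press, 1965.

\bibitem{BHKK}
A.~Bj\"orklund, T.~Husfeldt, P.~Kaski and M.~Koivisto.
Computing the Tutte polynomial in vertex-exponential time.
In {\em FOCS 2008}, 677--686.

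\bibitem{BHK}
A.~Bj\"orklund, T.~Husfeldt and M.~Koivisto.
Set partitioning via inclusion-exclusion.
{\em SIAM J. Comput.} 39 (2009), 546--563.

\bibitem{CG}
J.-Y.~Cai and A.~Govorov.
The complexity of counting edge colorings for simple graphs.
arXiv:2010.04910, 2020.

\bibitem{CGW}
J.-Y.~Cai, H.~Guo and T.~Williams.
The complexity of counting edge colorings and a dichotomy for some higher domain
Holant problems.
In {\em FOCS 2014}. arXiv:1404.4020.

\bibitem{CSS}
S.~Caracciolo, A.~D.~Sokal and A.~Sportiello.
Algebraic/combinatorial proofs of Cayley-type identities for derivatives of
determinants and pfaffians.
{\em Adv. Appl. Math.} 50 (2013), 474--594. arXiv:1105.6270.

\bibitem{CDL}
M.~Cygan, H.~Dell, D.~Lokshtanov, D.~Marx, J.~Nederlof, Y.~Okamoto, R.~Paturi,
S.~Saurabh and M.~Wahlstr\"om.
On problems as hard as CNF-SAT.
{\em ACM Trans. Algorithms} 12 (2016), Article 41.

\bibitem{CFG}
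M.~Cygan, F.~V.~Fomin, A.~Golovnev, A.~S.~Kulikov, I.~Mihajlin, J.~Pachocki and
A.~Soca{\l}a.
Tight lower bounds on graph embedding problems.
{\em J. ACM} 64 (2017), Article 18.

\bibitem{FK}
J.~Faraut and A.~Kor\'anyi.
{\em Analysis on Symmetric Cones}.
Oxford University Press, 1994.

\bibitem{GW}
R.~Goodman and N.~R.~Wallach.
{\em Symmetry, Representations, and Invariants}.
Springer, 2009.

\bibitem{HolyerEP}
I.~Holyer.
The NP-completeness of some edge-partition problems.
{\em SIAM J. Comput.} 10 (1981), 713--717.

\bibitem{HolyerEC}
I.~Holyer.
The NP-completeness of edge-coloring.
{\em SIAM J. Comput.} 10 (1981), 718--720.

\bibitem{HK}
J.~E.~Hopcroft and M.~S.~Krishnamoorthy.
On the harmonious coloring of graphs.
{\em SIAM J. Algebraic Discrete Methods} 4 (1983), 306--311.

\bibitem{KS}
\L.~Kowalik and A.~Soca{\l}a.
Tight lower bounds for list edge coloring.
In {\em SWAT 2018}. arXiv:1804.02537.

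\bibitem{KM}
A.~S.~Kulikov and I.~Mihajlin.
If edge coloring is hard under SETH, then SETH is false.
arXiv:2607.21276.

\bibitem{MIT}
MIT Hardness Group, J.~Brunner, E.~D.~Demaine, F.~Frei, T.~Gomez, M.~Hecher, J.~Li and
J.~Lynch.
ETH is dead, long live SH.
arXiv:2611.02650, 2026.

\bibitem{RS}
I.~Z.~Ruzsa and E.~Szemer\'edi.
Triple systems with no six points carrying three triangles.
In {\em Combinatorics (Keszthely, 1976)}, Colloq. Math. Soc. J\'anos Bolyai 18,
North-Holland, 1978, 939--945.

\bibitem{Schoenhage}
A.~Sch\"onhage.
Schnelle Multiplikation von Polynomen \"uber K\"orpern der Charakteristik 2.
{\em Acta Inform.} 7 (1977), 395--398.

\bibitem{SH}
R.~E.~Stearns and H.~B.~Hunt III.
Power indices and easier hard problems.
{\em Math. Systems Theory} 23 (1990), 209--225.

\bibitem{VV}
L.~G.~Valiant and V.~V.~Vazirani.
NP is as easy as detecting unique solutions.
{\em Theoret. Comput. Sci.} 47 (1986), 85--93.

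\end{thebibliography}

\end{document}
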